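\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\lc}{lc}
\DeclareMathOperator{\ct}{ct}

\title{Distinguishable Tree Packings and the\\ Hypergraph Nash-Williams--Tutte Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Guo, Li, Shangguan, Tamo and Wootters \cite{GLSTW} conjectured an
  extension of the Nash-Williams--Tutte tree packing theorem to
  hypergraphs. It asserts that the hyperedges of a
  $k$-weakly-partition-connected hypergraph can be replaced by trees
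  so that the resulting graph has a packing of $k$ spanning trees that
  is determined by its signature. Dau, Song and Yuen \cite{DSY} had
  earlier made a conjecture of the same kind for set systems, the
  Unique-Multiset Conjecture. Both were proposed as combinatorial
  explanations for optimality properties of Reed--Solomon codes.

  We disprove both conjectures. The hypergraph conjecture fails for
  every $k \ge 8$, even when the hypergraph supplies exactly the
  number of edges that $k$ spanning trees need. Second, we show that it
  holds for $k=2$. Third, we show that it holds asymptotically: on $t$
  vertices, weak partition connectivity $(\sqrt{k}+\sqrt{\ln t})^2$
  suffices. The previous bound was $O(k \log t)$.
\end{abstract}

\section{Introduction}
\label{sec:intro}
A theorem of Tutte \cite{Tutte} and Nash-Williams \cite{NW} states
that a graph has $k$ edge-disjoint spanning trees if and only if every
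partition $\cP$ of its vertices is crossed by at least $k(|\cP|-1)$
edges. The condition has a natural analogue for a hypergraph
$H=(V,E)$. Let $\cP(e)$ be the number of parts of $\cP$ that meet the
hyperedge $e$. Then $H$ is \emph{$k$-weakly-partition-connected} if
\begin{equation}
  \label{eq:wpc}
  \sum_{e \in E} (\cP(e)-1) \ge k(|\cP|-1)
  \quad \text{for every partition $\cP$ of $V$.}
\end{equation}
This condition governs hypergraph orientations \cite{FKK,Frank}, and it
plays a central role in the list decoding of Reed--Solomon codes
\cite{GLSTW,AGL}. It does not guarantee $k$ disjoint connected spanning
subhypergraphs, so a packing theorem based on it must let a hyperedge
serve several trees.

Guo, Li, Shangguan, Tamo and Wootters \cite{GLSTW} proposed such a
theorem. A \emph{tree assignment} of $H$ is a multigraph on $V$ obtained
by replacing each hyperedge $e$ with a tree on the vertices of $e$,
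whose edges receive the label $e$. A \emph{$k$-packing} is a sequence
$(T_0,\ldots,T_{k-1})$ of edge-disjoint spanning trees in some tree
assignment. The edges of $T_i$ have \emph{level} $i$. The
\emph{signature} of the packing is the vector in $\Z^E$ whose entry at
$e$ is the sum of the levels of the edges labeled $e$. The packing is
\emph{distinguishable} if no other $k$-packing with the same set of
edges has the same signature. In the terminology of \cite{GLSTW}, the
union of the trees is then a $k$-distinguishable graph.

\begin{conjecture}[Hypergraph Nash-Williams--Tutte conjecture \cite{GLSTW}]
  \label{conj:nwt}
  Every $k$-weakly-partition-connected hypergraph has a
  distinguishable $k$-packing.
\end{conjecture}

For graphs every label occurs once, so this is the theorem of Tutte and
Nash-Williams. Write $t=|V|$. We call $H$ \emph{critical} if
$\sum_e (|e|-1) = k(t-1)$, which means that a $k$-packing has to use
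all edges of the tree assignment. If the conjecture is read as asking
for a packing that uses all edges, then it fails on non-critical
hypergraphs by a count of edges. We allow unused edges, and on critical
hypergraphs the two readings agree.

Guo et al.\ showed that their conjecture implies the conjecture of
Shangguan and Tamo \cite{ST} on optimally list-decodable Reed--Solomon
codes. They also observed that its conclusion holds under weak
partition connectivity $O(k\log t)$, by packing results of Cheriyan and
Salavatipour \cite{CS} and C\u{a}linescu, Chekuri and Vondr\'ak
\cite{CCV}. An early version of their paper asks whether $Ck$ suffices
for an absolute constant $C$. Zhang and Yang \cite{ZY} have recently
studied excess obstructions and certificates for tree assignments; we
know their work through its description in \cite{WW}.

The conjecture of Shangguan and Tamo was eventually proved by
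Brakensiek, Gopi and Makam \cite{BGM}, who derived it from the GM-MDS
theorem of Lovett \cite{Lovett} and Yildiz and Hassibi \cite{YH}. That
theorem has a similar history. When Dau, Song and Yuen conjectured it,
they reduced it to the following statement.

\begin{conjecture}[Unique-Multiset Conjecture \cite{DSY}]
  \label{conj:dsy}
  Let $Z_1,\ldots,Z_k$ be sets of size $k-1$ such that
  $|\bigcap_{i \in I} Z_i| \le k-|I|$ for every nonempty
  $I \subseteq [k]$. Consider all choices of a permutation $\sigma$ of
  $[k]$ and subsets $S_i \subseteq Z_i$ with $|S_i|=\sigma(i)-1$. Then
  some multiset is the multiset union of $S_1,\ldots,S_k$ for exactly
  one choice.
\end{conjecture}

They proved this when the sets pairwise share at most one element, and
verified it by computer for $k \le 7$.

\paragraph{Motivation and contributions:} In each of the two settings,
the coding theorem says that a certain determinant is a nonzero
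polynomial. The combinatorial conjecture gives a reason: some monomial
occurs only once in the expansion and so cannot cancel. The proofs in
\cite{Lovett,YH,BGM} are algebraic and do not exhibit such a monomial.
We ask whether one exists, and how much extra connectivity forces one
to exist. Our results are as follows.

\begin{itemize}
\item Conjecture~\ref{conj:nwt} is false for every $k \ge 8$, and the
  counterexamples are critical (Theorem~\ref{thm:main}).
\item Conjecture~\ref{conj:dsy} is false (Theorem~\ref{thm:dsy}).
\item Conjecture~\ref{conj:nwt} is true for $k=2$
  (Theorem~\ref{thm:two}).
\item For every $k$, weak partition connectivity
  $(\sqrt{k}+\sqrt{\ln t})^2$ yields a distinguishable $k$-packing
  (Corollary~\ref{cor:random}). This improves $O(k\log t)$ to
  $O(k+\log t)$. The bound is $(1+o(1))k$ when $\log t = o(k)$, which
  is the relevant range for list decoding, where $t$ is at most the list
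  size plus one and $k$ is the dimension of the code.
\end{itemize}

Both counterexamples come from determinants that are nonzero but have
no coefficient equal to $\pm 1$. We start with a $5 \times 5$
determinant whose leading coefficient is $\pm 2$ for one ordering of
the variables. A product of its permuted copies has an even leading
coefficient for every ordering, and a suitable power of the product has
no coefficient $\pm1$ at all. It then remains to realize a multiple of
this power without creating new coefficients $\pm 1$. The examples are
very large, and we do not estimate their size.

\paragraph{Organization:} Section~\ref{sec:prelim} defines the two
determinants and states the known results that we use.
Section~\ref{sec:dsy} constructs the basic polynomial and refutes
Conjecture~\ref{conj:dsy}. Section~\ref{sec:hyper} extends the
construction to hypergraphs. The positive results are in
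Section~\ref{sec:greedy}, which can be read independently of
Sections~\ref{sec:dsy} and~\ref{sec:hyper}.

\section{Preliminaries}
\label{sec:prelim}
Hypergraphs have at least two vertices, and their hyperedges are
nonempty and may be repeated. In \eqref{eq:wpc} the connectivity may be
any real number. For a set $S$ of indices, $\Delta_S$ denotes the
Vandermonde determinant $\prod_{a<b,\ a,b \in S}(x_b-x_a)$ under some
fixed ordering of the indices. A \emph{unit coefficient} of an integer
polynomial is a coefficient equal to $1$ or $-1$.

For a Laurent polynomial $F$ let $\ct(F)$ be its constant term. Its
\emph{Newton polytope} is the convex hull of its exponent vectors. A
weight vector $w$ is \emph{generic} if its entries are linearly
independent over $\mathbb{Q}$. The monomial $x^u$ has weight
$\langle w,u\rangle$, so for generic $w$ a nonzero $F$ has a unique term
of largest weight. We call it the \emph{leading term} and denote its
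coefficient by $\lc_w(F)$. Leading terms are multiplicative.

\begin{theorem}[Duistermaat and van der Kallen \cite{DvdK}]
  \label{thm:dvdk}
  Let $F$ be a nonzero complex Laurent polynomial in several variables.
  If $\ct(F^j)=0$ for all $j \ge 1$, then the Newton polytope of $F$
  does not contain the origin.
\end{theorem}

Suppose that one vertex of each hyperedge is designated as its
\emph{tail}. A hyperedge \emph{enters} a set $X$ if it meets $X$ and its
tail is not in $X$. The next theorem is used only for the case $k=2$.

\begin{theorem}[Frank, Kir\'aly and Kir\'aly \cite{FKK}; see also \cite{Frank,AGL}]
  \label{thm:orient}
  Let $k$ be a positive integer and let $H$ be
  $k$-weakly-partition-connected. There are a vertex $r$ and a choice
  of tails such that every nonempty $X \subseteq V \setminus \{r\}$ is
  entered by at least $k$ hyperedges.
\end{theorem}

\paragraph{The determinant of a set system:} Let $Z_1,\ldots,Z_k$ be
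sets of size $k-1$ and let $p_i(z)=\prod_{a \in Z_i}(z-x_a)$. The
\emph{determinant} of the system is the determinant of the $k \times k$
matrix of coefficients of $p_1,\ldots,p_k$. Up to sign, multiplying it
by the Vandermonde determinant of $y_1,\ldots,y_k$ gives
$\det(p_i(y_j))$. The following lemma is essentially from \cite{DSY}.

\begin{lemma}
  \label{lem:set-det}
  If the determinant of $Z_1,\ldots,Z_k$ is nonzero and has no unit
  coefficient, then these sets are a counterexample to
  Conjecture~\ref{conj:dsy}.
\end{lemma}
\begin{proof}
  If the sets indexed by $I$ have $s$ common elements, then their
  polynomials have a common factor of degree $s$ and lie in a space of
  dimension $k-s$. They are linearly independent, so $s \le k-|I|$.
  The coefficient of $z^{k-j}$ in $p_i$ is, up to sign, the sum of
  $\prod_{a \in S}x_a$ over the $(j-1)$-subsets $S$ of $Z_i$. Hence the
  expansion of the determinant has one signed monomial for each choice
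  of $\sigma,S_1,\ldots,S_k$, and its exponent vector is the multiset
  union. A multiset that arises once would give a unit coefficient.
\end{proof}

\paragraph{The determinant of a critical hypergraph:} Let $H$ be
critical, and introduce a variable $x_e$ for each hyperedge. Fix a root
$r \in V$. Associate with each $v \ne r$ an unknown polynomial $f_v(z)$
of degree less than $k$, and set $f_r=0$. Given a tree assignment, each
edge $uv$ with label $e$ defines the linear form $f_u(x_e)-f_v(x_e)$ in
the coefficients of these polynomials. There are $k(t-1)$ forms and
$k(t-1)$ unknowns. Let $\Phi_H$ be the determinant of this system. It is
a version of the intersection matrix determinant of \cite{ST,GLSTW},
and its expansion over packings is due to \cite{GLSTW}.

\begin{lemma}
  \label{lem:hyper-det}
  Up to sign, $\Phi_H$ does not depend on the tree assignment. If
  $\Phi_H$ is nonzero and has no unit coefficient, then $H$ is
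  $k$-weakly-partition-connected and has no distinguishable
  $k$-packing.
\end{lemma}
\begin{proof}
  The signed incidence vectors of the edges of any tree on $e$ form a
  basis of the lattice of integer vectors that are supported on $e$ and
  sum to zero. Changing the tree therefore applies an integer
  transformation of determinant $\pm1$ to the rows labeled $e$.

  Now fix any tree assignment. The columns for the coefficients of $z^i$
  form its signed incidence matrix, with the column of $r$ removed and
  each row labeled $e$ multiplied by $x_e^i$. A set of $t-1$ rows of the
  reduced incidence matrix has determinant $\pm1$ if it is a spanning
  tree, and $0$ otherwise. Laplace expansion along these $k$ groups of
  columns gives
  \begin{equation}
    \label{eq:laplace}
    \Phi_H = \sum_{(T_0,\ldots,T_{k-1})}
    \pm\, x^{\mathrm{signature}(T_0,\ldots,T_{k-1})},
  \end{equation}
  where the sum is over the $k$-packings in this assignment. Each of them
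  uses all the edges, so a distinguishable one would give a unit
  coefficient.

  Finally, given a partition $\cP$, choose for each $e$ a tree with
  exactly $\cP(e)-1$ edges between different parts. Since
  $\Phi_H \ne 0$, this assignment has a $k$-packing by
  \eqref{eq:laplace}. Each of its trees has at least $|\cP|-1$ edges
  between different parts, and \eqref{eq:wpc} follows.
\end{proof}

\section{Unit coefficients and the Unique-Multiset Conjecture}
\label{sec:dsy}
In this section and the next, $Z_1,\ldots,Z_5$ denote the sets
\begin{gather*}
  Z_1=\{1,2,5,6\}, \quad Z_2=\{2,3,4,6\}, \quad Z_3=\{1,3,6,7\},\\
  Z_4=\{2,4,7,8\}, \quad Z_5=\{1,5,7,8\}.
\end{gather*}
Let $p_1,\ldots,p_5$ be their polynomials and let $D(x_1,\ldots,x_8)$ be
their determinant.

\begin{lemma}
  \label{lem:gadget}
  The polynomial $D$ is nonzero. If $w$ is generic and
  $w_1<w_2<\cdots<w_8$, then $\lc_w(D)=\pm2$.
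\end{lemma}
\begin{proof}
  Subtracting $p_1$ from the other four polynomials shows that $\pm D$
  is the determinant of the coefficients of $p_2-p_1,\ldots,p_5-p_1$,
  which have degree at most $3$. Evaluate these at the four roots of
  $p_1$. We obtain $D\cdot\Delta_{Z_1}=\pm\det N$, where $N$ has entries
  $p_v(x_j)$, rows $v=2,3,4,5$, and columns $j=1,2,5,6$.

  The leading term of $x_a-x_b$ is $x_a$ if $a>b$, and $-x_b$ if $a<b$.
  The zero entries of $N$ and the leading terms of its other entries
  are therefore
  \[
    \begin{pmatrix}
      x_2x_3x_4x_6 & 0 & -x_5^3x_6 & 0\\
      0 & -x_2x_3x_6x_7 & x_5^2x_6x_7 & 0\\
      x_2x_4x_7x_8 & 0 & x_5^2x_7x_8 & x_6^2x_7x_8\\
      0 & -x_2x_5x_7x_8 & 0 & x_6^2x_7x_8
    \end{pmatrix}.
  \]
  Number the rows and columns from $1$ to $4$. Only three permutations
  avoid the zeros, and
  \[
    \det N = N_{11}N_{22}N_{33}N_{44} + N_{11}N_{23}N_{34}N_{42}
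    - N_{13}N_{22}N_{31}N_{44}.
  \]
  Let $m=x_2^2x_3x_4x_5^2x_6^4x_7^3x_8^2$. The leading terms of the three
  summands, with their signs, are $-x_3m$, $-x_5m$ and $-x_5m$. Since
  $w_3<w_5$, the leading term of $\det N$ is $-2x_5m$. The lemma follows
  because $\lc_w(\Delta_{Z_1})=\pm1$.
\end{proof}

For a permutation $\pi$ of $[8]$ let
$D^\pi=D(x_{\pi(1)},\ldots,x_{\pi(8)})$. This is the determinant of the
sets $\pi(Z_1),\ldots,\pi(Z_5)$. Define
\[
  P=\prod_{\pi} D^\pi .
\]
Every generic $w$ satisfies $w_{\pi(1)}<\cdots<w_{\pi(8)}$ for some
$\pi$, and so we obtain the following.

\begin{corollary}
  \label{cor:even}
  For every generic $w$, the integer $\lc_w(P)$ is even.
\end{corollary}

This controls the coefficients at the vertices of the Newton polytope.
The other coefficients cannot all be even, since the GM-MDS theorem holds
in characteristic $2$. We control them by taking a power. The second
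step of the proof uses a standard Lucas-type congruence for constant
terms; see \cite{SvS} for related congruences.

\begin{lemma}
  \label{lem:power}
  There is an integer $M \ge 1$ such that $P^M$ has no unit coefficient.
\end{lemma}
\begin{proof}
  Let $U$ be the finite set of integer points in the Newton polytope of
  $P$. For $u \in U$ let $Q_u=x^{-u}P$ and $a_u(j)=\ct(Q_u^j)$.

  We first claim that for each $u \in U$ there is a $j \ge 1$ with
  $a_u(j) \ne \pm1$. Suppose not, and let $W=Q_u(x)Q_u(y)$, where $y$ is
  a second set of eight variables. Then $\ct(W^j)=a_u(j)^2=1$ for all
  $j \ge 0$. By the binomial theorem, $\ct((W-1)^j)=0$ for all
  $j \ge 1$. By Theorem~\ref{thm:dvdk}, either $W=1$ or the origin lies
  outside the Newton polytope of $W-1$. In both cases there is a generic
  weight vector on the sixteen variables for which every monomial of
  $W-1$ has negative weight. The leading coefficient of $W$ is then $1$.
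  By Corollary~\ref{cor:even} it is a product of two even integers, a
  contradiction.

  Next we find one exponent that works for all $u$. By the claim there
  are positive integers $j_1,\ldots,j_s$ such that
  \[
    b_u := \prod_{h=1}^s a_u(j_h) \ne \pm1 \quad\text{for all } u \in U.
  \]
  Choose a prime $p$ that exceeds every $|b_u|+1$, and also exceeds the
  absolute value of every exponent of a variable in any $Q_u^{j_h}$. Let
  $M=\sum_{h=1}^s j_hp^h$. Writing $x^{q}$ for $(x_1^q,\ldots,x_8^q)$, we
  have
  \[
    Q_u(x)^M \equiv \prod_{h=1}^s Q_u\bigl(x^{p^h}\bigr)^{j_h} \pmod p .
  \]
  If integers $c_h$ satisfy $|c_h|<p$ and $\sum_h c_hp^h=0$, then all of
  them are zero. Hence the constant term of the product is the product of
  the constant terms. Thus $a_u(M)\equiv b_u \pmod p$, and the choice of
  $p$ gives $a_u(M)\ne\pm1$ for all $u \in U$.

  Finally, suppose that a monomial $x^m$ has coefficient $\pm1$ in $P^M$.
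  Comparing its coefficients on the two sides of
  $x_i\partial_i(P^M)=M P^{M-1}x_i\partial_iP$ shows that $M$ divides
  $m_i$ for each $i$. The Newton polytope of $P^M$ is that of $P$ scaled
  by $M$, so $m=Mu$ for some $u \in U$. The coefficient of $x^m$ is then
  $a_u(M)$, which is not $\pm1$.
\end{proof}

We fix this $M$ from now on. Let $L=8!\cdot M$, and let
$\pi_1,\ldots,\pi_L$ be a list in which each permutation of $[8]$ occurs
$M$ times. Then $P^M=\prod_{b=1}^L D^{\pi_b}$.

\begin{theorem}
  \label{thm:dsy}
  The Unique-Multiset Conjecture is false.
\end{theorem}
\begin{proof}
  Let $Y_1,\ldots,Y_L$ be disjoint sets of five new indices each. Let
  $Y$ be their union and let $k=5L$. Consider the $k$ sets
  \[
    Z_{b,v}=\pi_b(Z_v)\cup(Y\setminus Y_b), \qquad b \in [L],\ v \in [5],
  \]
  each of size $k-1$. Let $D^*$ be their determinant. Let $C$ be the
  product of the differences $x_y-x_{y'}$ over the unordered pairs
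  $\{y,y'\}$ that meet two different sets $Y_b$.

  Evaluate the $k$ polynomials at the $k$ points $x_y$, $y \in Y$. The
  polynomial of $Z_{b,v}$ vanishes at $x_y$ unless $y \in Y_b$, so the
  matrix is block diagonal. In block $b$, the column of $y$ has the common
  factor $\prod_{y' \in Y \setminus Y_b}(x_y-x_{y'})$. After these factors
  are removed, the block has determinant $\pm D^{\pi_b}\Delta_{Y_b}$.
  Therefore
  \[
    D^*\Delta_Y=\pm\, C^2 P^M\prod_{b}\Delta_{Y_b}.
  \]
  Since $\Delta_Y=\pm C\prod_b\Delta_{Y_b}$, we get $D^*=\pm P^MC \ne 0$.
  The polynomials $P^M$ and $C$ have no variable in common, so each
  coefficient of $D^*$ is an integer multiple of a coefficient of $P^M$.
  None is a unit, and Lemma~\ref{lem:set-det} applies.
\end{proof}

\section{A counterexample to the hypergraph conjecture}
\label{sec:hyper}
The goal of this section is the following theorem.

\begin{theorem}
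  \label{thm:main}
  For every $k \ge 8$ there is a critical $k$-weakly-partition-connected
  hypergraph that has no distinguishable $k$-packing.
\end{theorem}

Fix $k \ge 8$. Let $\cG$ be the multiplicative group of rational
functions generated by $-1$ and the differences of two distinct
variables. We first build a hypergraph whose determinant is $P^M$ times
an element of $\cG$. Unlike the factor $C$ in the proof of
Theorem~\ref{thm:dsy}, this element may share variables with $P$, and so
it may create unit coefficients. We then add vertices to remove them.

\subsection{Realizing $P^M$ up to differences}
The hypergraph $H_0$ has a root $r$ and $k$ \emph{shared} hyperedges
$e_1,\ldots,e_k$, all containing $r$, with variables $x_1,\ldots,x_k$. Its
other vertices form $L$ groups $\{(b,1),\ldots,(b,5)\}$, $b \in [L]$. The
vertex $(b,v)$ belongs to $e_j$ if and only if $j \notin \pi_b(Z_v)$. Each
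group also has five \emph{private} hyperedges, each of which consists of
the five vertices of the group.

A group contributes $5(k-4)+5\cdot4=5k$ to $\sum_e(|e|-1)$. Hence $H_0$
is critical. The computation below is an explicit instance of the duality
between list decoding and GM-MDS found in \cite{BGM}.

\begin{lemma}
  \label{lem:realize}
  $\Phi_{H_0}=P^MR$ for some $R \in \cG$.
\end{lemma}
\begin{proof}
  Assign to each shared hyperedge the star centered at $r$, and to each
  private hyperedge of group $b$ the star centered at $(b,5)$. The matrix
  is then block diagonal with one block per group. It suffices to show
  that block $b$ has determinant in $D^{\pi_b}\cG$. After renaming
  variables we may assume that $\pi_b$ is the identity. Let
  $y_1,\ldots,y_5$ be the variables of the private hyperedges. The block
  consists of the forms
  \[
    f_v(x_j) \quad (v \in [5],\ j \in [k]\setminus Z_v), \qquad
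    f_v(y_l)-f_5(y_l) \quad (v \in [4],\ l \in [5]).
  \]
  Each of the following steps changes the determinant by a factor in
  $\cG$.

  Let $A(z)=\prod_{j=1}^k(z-x_j)$. Write $f_v=(A/p_v)g_v+h_v$ with
  $\deg g_v<4$ and $\deg h_v<k-4$. This change of unknowns is triangular
  with unit diagonal. The forms of the first kind become $h_v(x_j)$, and
  they give five Vandermonde blocks in the coefficients of the $h_v$.
  Remove these rows and columns, and divide the remaining forms by the
  factors $A(y_l)$. We are left with the $20$ forms
  \[
    \frac{g_v(y_l)}{p_v(y_l)}-\frac{g_5(y_l)}{p_5(y_l)}
    \qquad (v \in [4],\ l \in [5]).
  \]
  Add five unknowns $s_1,\ldots,s_5$ and the five forms
  $g_5(y_l)/p_5(y_l)-s_l$. This affects only the sign of the determinant.
  Add each new form to the four old forms with the same $l$, and clear
  denominators. The result is the system of $25$ forms
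  \[
    \ell_{v,l}=g_v(y_l)-p_v(y_l)s_l \qquad (v,l \in [5]).
  \]

  Let $B_l=\prod_{l' \ne l}(y_l-y_{l'})$. By Lagrange interpolation,
  $\sum_l g(y_l)/B_l=0$ whenever $\deg g<4$. For each $v$, replace
  $\ell_{v,5}$ by
  \[
    \sum_{l=1}^5 \frac{\ell_{v,l}}{B_l}
    =-\sum_{l=1}^5\frac{p_v(y_l)}{B_l}\,s_l .
  \]
  The matrix is now block triangular. Five of its diagonal blocks are
  Vandermonde matrices in $y_1,\ldots,y_4$, one for each $g_v$. The last
  is $(-p_v(y_l)/B_l)_{v,l}$, and its determinant lies in $D\,\cG$.
\end{proof}

\subsection{Removing the unit coefficients}
Let $H$ be critical and let $S$ be a set of $k$ of its hyperedges. To
\emph{attach a vertex to $S$} is to create a new vertex and add it to
each hyperedge in $S$. The hypergraph stays critical and keeps the same
variables. If we extend the $k$ trees by pendant edges to the new vertex,
the matrix is block triangular with a new Vandermonde block. Hence
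$\Phi_H$ is multiplied by $\pm\Delta_S$.

Let $E$ be the set of hyperedges of $H_0$, and note that
$|E| \ge k+2$. Below, $S$ ranges over the $k$-subsets of $E$. The next
lemma is a case of Gottlieb's theorem on inclusion matrices
\cite{Gottlieb}; we include the short proof.

\begin{lemma}
  \label{lem:span}
  There are an integer $d \ge 1$ and integers $m_S$ such that
  $R^d=\pm\prod_S\Delta_S^{m_S}$.
\end{lemma}
\begin{proof}
  Up to sign, an element of $\cG$ is given by an integer exponent for
  each pair in $E$. It suffices to show that the exponent vectors of the
  $\Delta_S$ span the whole space over $\mathbb{Q}$. Let $\omega$ be a
  weighting of the pairs whose sum over the pairs inside each $S$ is
  zero. Fix $a \ne a'$. Comparing $S=B\cup\{a\}$ with $S=B\cup\{a'\}$
  shows that $b \mapsto \omega_{ab}-\omega_{a'b}$ sums to zero on every
  $(k-1)$-subset $B$ of $E\setminus\{a,a'\}$. That set has at least $k$
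  elements, so this function is constant, and hence zero. Thus
  $\omega$ is constant, and hence zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Let $c=\max_S|m_S|$ and $F=R\prod_S\Delta_S^c$. Then $F \in \cG$ and
  $F^d=\pm\prod_S\Delta_S^{cd+m_S}$. Every difference therefore has a
  nonnegative exponent in $F$, so $F$ is a nonzero integer polynomial.

  Choose a prime $p>d$ such that $p>|\alpha\beta|+1$ for every coefficient
  $\alpha$ of $P^M$ and every coefficient $\beta$ of $F$. Choose a power
  $q$ of $p$ with $q \equiv 1 \pmod d$ and $q>\deg P^M$. For each $S$,
  the integer $n_S=cq+m_S(q-1)/d$ is nonnegative. Obtain $H$ from $H_0$ by
  attaching $n_S$ vertices to each $S$. Then $H$ is critical, and
  \[
    \Phi_H=\pm P^MR\prod_S\Delta_S^{n_S}
    =\pm P^M R\cdot R^{q-1}\prod_S\Delta_S^{cq}
    =\pm P^MF^q \ne 0 .
  \]
  It follows that $\Phi_H\equiv\pm P(x)^MF(x^q) \pmod p$. Since
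  $q>\deg P^M$, a monomial can be written in at most one way as a monomial
  of $P(x)^M$ times a monomial of $F(x^q)$. Each coefficient of $\Phi_H$
  is thus congruent modulo $p$ to $0$ or to some $\pm\alpha\beta$. If it
  were a unit, the choice of $p$ would force $\alpha\beta=\pm1$, contrary
  to Lemma~\ref{lem:power}. The theorem now follows from
  Lemma~\ref{lem:hyper-det}.
\end{proof}

\section{Distinguishable packings via greedy forests}
\label{sec:greedy}
For the positive results we process the hyperedges one at a time and put
each edge at the lowest level where it creates no cycle. For graphs this
is the forest decomposition familiar from sparse connectivity
certificates \cite{NI}. For hypergraphs we also have to choose the tree of
each hyperedge so that it fits the current forests.

\paragraph{The greedy procedure:} We maintain forests $T_0,T_1,\ldots$ on
$V$, initially without edges. Let $\cP_i$ be the partition into components
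of $T_i$, and let $\cP_{-1}=\{V\}$. The invariant is that $\cP_i$ refines
$\cP_{i-1}$ for every $i \ge 0$. To \emph{process} a hyperedge $e$, do the
following for every $i \ge 0$ and every part $B$ of $\cP_{i-1}$ that meets
$e$.
\begin{itemize}
\item Pick one vertex of $e$ from each part of $\cP_i$ that lies in $B$
  and meets $e$.
\item Join the picked vertices by a tree, label its edges $e$, and add
  them to $T_i$.
\end{itemize}
All of these choices refer to the partitions as they were before $e$ was
processed. Each hyperedge is processed once.

The forest $T_i$ gains $\cP_i(e)-\cP_{i-1}(e)$ edges and remains a forest.
The new $\cP_i$ refines the old $\cP_{i-1}$, so the invariant is kept. In
terms of partitions, the new $\cP_i$ is the finest coarsening of the old
one in which each set $e\cap B$, $B \in \cP_{i-1}$, lies within a part.
This update only coarsens the partitions, and coarser inputs give coarser
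outputs. By induction, \emph{omitting a hyperedge from the sequence can
only make each $\cP_i$ finer at every later time}.

\begin{lemma}
  \label{lem:greedy}
  Suppose that $\cP_{k-1}=\{V\}$ after the hyperedges have been processed
  in some order. Then $(T_0,\ldots,T_{k-1})$ is a distinguishable
  $k$-packing.
\end{lemma}
\begin{proof}
  By the invariant, $T_0,\ldots,T_{k-1}$ are spanning trees. We check that
  they lie in a tree assignment. Suppose that the edges labeled $e$
  contain a cycle, and let $i$ be the lowest level on it. Contract the
  parts that $\cP_i$ had just before $e$ was processed. The edges of the
  cycle at higher levels become loops. Its edges at level $i$ become a
  nonempty closed trail, although by construction they form a forest on
  these parts. So the edges labeled $e$ are acyclic, and they extend to a
  tree on $e$.

  Let $(T'_0,\ldots,T'_{k-1})$ be a packing with the same edges and the
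  same signature. We show by induction along the processing order that
  every edge has the same level in both packings. Consider an edge of
  $T_i$ with label $e$. For each $j<i$, its ends are joined in $T_j$ by a
  path of edges with earlier labels. By induction this path lies in
  $T'_j$, so the edge does not. Hence no edge labeled $e$ has a lower
  level in the second packing than in the first. The two sums of levels
  for $e$ are equal, so all of these levels agree.
\end{proof}

It remains to find a good order.

\subsection{Packing two trees}
We follow the plan of Lov\'asz's proof of Edmonds' branching theorem
\cite{Lovasz}, and grow one tree while keeping the remainder connected.
The difference is that one step may now use many arcs.

\begin{theorem}
  \label{thm:two}
  Every $2$-weakly-partition-connected hypergraph has a distinguishable
  $2$-packing.
\end{theorem}
\begin{proof}
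  Choose $r$ and the tails by Theorem~\ref{thm:orient}. Let $\Gamma$ be the
  digraph that has, for each hyperedge, an arc from its tail to each of its
  other vertices. Every vertex is reachable from $r$ in $\Gamma$. We will
  delete arcs while preserving this property.

  Let $W$ consist of $r$ and the vertices of the processed hyperedges. Call
  $e$ \emph{eligible} if its tail is in $W$ and $e \not\subseteq W$. When we
  process an eligible $e$, we first delete from $\Gamma$ the arcs of $e$
  that end outside $W$. Let $X_e$ be the set of vertices that this deletion
  would make unreachable.

  Suppose $W \ne V$. An eligible hyperedge exists because $V\setminus W$ is
  entered. We claim that some eligible $e$ has $X_e=\emptyset$. Otherwise
  choose an eligible $e$ with $X_e$ minimal under inclusion. A path from $r$
  can first enter $X_e$ only along an arc that would be deleted, so
  $X=X_e\setminus W$ is nonempty. Some hyperedge $e' \ne e$ enters $X$. It is
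  unprocessed because it meets $V \setminus W$, so all of its arcs would
  survive the deletion. Its tail $u$ must therefore lie in $X_e$. Since
  $u \notin X$, we have $u \in W$, and $e'$ is eligible. Every vertex outside
  $X_e$ has a path from $r$ that avoids $X_e$, and such a path uses no arc of
  $e'$. A shortest path from $r$ to $u$ also uses no arc of $e'$. Thus
  $X_{e'} \subseteq X_e\setminus\{u\}$, contradicting minimality.

  We process eligible hyperedges with $X_e=\emptyset$ until $W=V$, and then
  process the others in any order without deleting arcs. At all times $\cP_0$
  consists of $W$ and singletons. Processing $e$ therefore puts $e \cap W$
  into one part of $\cP_1$, where $W$ is taken just before the step. Every
  surviving arc of $e$ has both ends in this set. Since $\Gamma$ stays
  connected, $\cP_1=\{V\}$ at the end, and Lemma~\ref{lem:greedy} applies.
\end{proof}

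\subsection{Packing in random order}
For general $k$ we use a random order. The continuous-time analysis is
modeled on the analysis of sampling in polymatroids in \cite{CCV}, which
corresponds to level $0$. We track all levels at once with geometric
weights, so that the logarithmic loss is paid only once.

\begin{theorem}
  \label{thm:random}
  Let $H$ be a $K$-weakly-partition-connected hypergraph on $t$ vertices,
  where $K>k$. If the hyperedges are processed in uniformly random order,
  then $(T_0,\ldots,T_{k-1})$ is a distinguishable $k$-packing with
  probability at least $1-(t-1)e^{-(\sqrt K-\sqrt k)^2}$.
\end{theorem}
\begin{proof}
  Let $\theta=\sqrt{k/K}$, and define the potential
  \[
    \Psi=\sum_{i \ge 0}\theta^i(|\cP_i|-1).
  \]
  Since $\cP_{-1}(e)=1$, processing $e$ decreases $\Psi$ by
  \begin{equation}
    \label{eq:drop}
    \sum_{i \ge 0}\theta^i\bigl(\cP_i(e)-\cP_{i-1}(e)\bigr)
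    =(1-\theta)\sum_{i \ge 0}\theta^i\bigl(\cP_i(e)-1\bigr).
  \end{equation}

  Process each $e$ at an independent uniform time $\tau_e \in [0,1]$. Let
  $\cP_i^s$ be the partition at level $i$ and time $s$. Let $\cP_i^{s,e}$ be
  the corresponding partition in the run that omits $e$; it is independent
  of $\tau_e$. Given $\tau_e=s$, the partitions that $e$ encounters are the
  $\cP_i^{s,e}$. Let $\psi(s)$ be the expected value of $\Psi$ at time $s$.
  By \eqref{eq:drop},
  \[
    \psi(s)=\psi(0)-(1-\theta)\int_0^s\sum_{i \ge 0}\theta^i
    \sum_{e \in E}\mathbb{E}\bigl[\cP_i^{u,e}(e)-1\bigr]\,du ,
  \]
  and the integrand is continuous in $u$. Omitting $e$ only refines the
  partitions, so $\cP_i^{s,e}(e) \ge \cP_i^s(e)$. We can now apply
  \eqref{eq:wpc} to each $\cP_i^s$ and obtain
  \[
    -\psi'(s)\ge(1-\theta)\sum_{i \ge 0}\theta^i\,
    \mathbb{E}\Bigl[\sum_{e \in E}\bigl(\cP_i^s(e)-1\bigr)\Bigr]
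    \ge K(1-\theta)\,\psi(s).
  \]
  Hence $\psi(1)\le e^{-K(1-\theta)}\psi(0)$, where
  $\psi(0)=(t-1)/(1-\theta)$.

  If $\cP_{k-1}\ne\{V\}$ at the end, then every $\cP_i$ with $i \ge k-1$ has
  at least two parts, and $\Psi\ge\theta^{k-1}/(1-\theta)$. By Markov's
  inequality and $\ln(1/\theta)\le 1/\theta-1$, this has probability at most
  \[
    (t-1)\,\theta^{-(k-1)}e^{-K(1-\theta)}
    \le (t-1)\,e^{k(1/\theta-1)-K(1-\theta)}
    =(t-1)\,e^{-(\sqrt K-\sqrt k)^2}.
  \]
  In the remaining case Lemma~\ref{lem:greedy} applies.
\end{proof}

\begin{corollary}
  \label{cor:random}
  Every $(\sqrt k+\sqrt{\ln t})^2$-weakly-partition-connected hypergraph on
  $t$ vertices has a distinguishable $k$-packing. In particular,
  connectivity $2k+2\ln t$ suffices.
\end{corollary}

\begin{remark}
  The greedy procedure runs in polynomial time, since only the first $k$
  forests have to be stored. With connectivity $(\sqrt k+\sqrt{\ln 2t})^2$,
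  one random order succeeds with probability at least $1/2$.
\end{remark}

\paragraph{Remaining questions:} Conjecture~\ref{conj:nwt} is immediate for
$k=1$, true for $k=2$, and false for $k \ge 8$. We do not know its status
for $3 \le k \le 7$. Our construction needs $k \ge 8$ because all eight
variables of $D$ must belong to shared hyperedges. We also do not settle
the relaxation in which the connectivity is $Ck$ for an absolute constant
$C$. Corollary~\ref{cor:random} proves it when $t \le 2^{O(k)}$, and the
case of larger $t$ remains open.

\begin{thebibliography}{99}

\bibitem{AGL}
O.~Alrabiah, V.~Guruswami, and R.~Li.
Randomly punctured Reed--Solomon codes achieve list-decoding capacity over
linear-sized fields. In \emph{STOC}, 2024.

\bibitem{BGM}
J.~Brakensiek, S.~Gopi, and V.~Makam.
Generic Reed--Solomon codes achieve list-decoding capacity.
In \emph{STOC}, 2023.

\bibitem{CCV}
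G.~C\u{a}linescu, C.~Chekuri, and J.~Vondr\'ak.
Disjoint bases in a polymatroid.
\emph{Random Structures \& Algorithms}, 35(4):418--430, 2009.

\bibitem{CS}
J.~Cheriyan and M.~R. Salavatipour.
Packing element-disjoint Steiner trees.
\emph{ACM Transactions on Algorithms}, 3(4), 2007.

\bibitem{DSY}
S.~H. Dau, W.~Song, and C.~Yuen.
On the existence of MDS codes over small fields with constrained generator
matrices. In \emph{ISIT}, 2014. arXiv:1401.3807.

\bibitem{DvdK}
J.~J. Duistermaat and W.~van der Kallen.
Constant terms in powers of a Laurent polynomial.
\emph{Indagationes Mathematicae (N.S.)}, 9(2):221--231, 1998.

\bibitem{Frank}
A.~Frank. \emph{Connections in Combinatorial Optimization}.
Oxford University Press, 2011.

\bibitem{FKK}
A.~Frank, T.~Kir\'aly, and Z.~Kir\'aly.
On the orientation of graphs and hypergraphs.
\emph{Discrete Applied Mathematics}, 131(2):385--400, 2003.

\bibitem{Gottlieb}
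D.~H. Gottlieb. A certain class of incidence matrices.
\emph{Proceedings of the AMS}, 17:1233--1237, 1966.

\bibitem{GLSTW}
Z.~Guo, R.~Li, C.~Shangguan, I.~Tamo, and M.~Wootters.
Improved list-decodability and list-recoverability of Reed--Solomon codes via
tree packings. \emph{SIAM Journal on Computing}, 53(2), 2024.
Preliminary version in \emph{FOCS}, 2021. arXiv:2011.04453.

\bibitem{Lovasz}
L.~Lov\'asz. On two minimax theorems in graph.
\emph{Journal of Combinatorial Theory, Series B}, 21:96--103, 1976.

\bibitem{Lovett}
S.~Lovett. MDS matrices over small fields: a proof of the GM-MDS conjecture.
In \emph{FOCS}, 2018. arXiv:1803.02523.

\bibitem{NI}
H.~Nagamochi and T.~Ibaraki.
A linear-time algorithm for finding a sparse $k$-connected spanning subgraph
of a $k$-connected graph. \emph{Algorithmica}, 7:583--596, 1992.

\bibitem{NW}
C.~St.~J.~A. Nash-Williams. Edge-disjoint spanning trees of finite graphs.
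\emph{Journal of the London Mathematical Society}, 36:445--450, 1961.

\bibitem{SvS}
K.~Samol and D.~van Straten. Dwork congruences and reflexive polytopes.
\emph{Annales math\'ematiques du Qu\'ebec}, 39:185--203, 2015.

\bibitem{ST}
C.~Shangguan and I.~Tamo.
Combinatorial list-decoding of Reed--Solomon codes beyond the Johnson radius.
In \emph{STOC}, 2020.

\bibitem{Tutte}
W.~T. Tutte. On the problem of decomposing a graph into $n$ connected factors.
\emph{Journal of the London Mathematical Society}, 36:221--230, 1961.

\bibitem{WW}
Y.~Wang and W.~Wang.
The complexity of weak partition connectivity in hedgegraphs.
arXiv:2609.14932, 2026.

\bibitem{YH}
H.~Yildiz and B.~Hassibi.
Optimum linear codes with support-constrained generator matrices over small
fields. \emph{IEEE Transactions on Information Theory}, 65(12), 2019.

\bibitem{ZY}
Zhang and Yang.
Excess obstructions and layer-contained certificates for the hypergraph
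Nash-Williams--Tutte conjecture. Preprint, cited in \cite{WW}.

\end{thebibliography}

\end{document}
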